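\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\eps{\epsilon}
\def\l{\lambda}
\def\Hom{\mathrm{Hom}}
\def\Tr{\mathrm{Tr}}
\def\id{\mathrm{id}}
\def\res{\mathrm{res}}

\begin{document}

\title{Discrete torsion as a change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kaufmann's theorem that the universal twists of
$G$--Frobenius algebras are the tensor products with twisted group rings,
and that $H^2(G,k^*)$ classifies them up to isomorphism. After pull--back
to a central extension of $G$, a twist by a cocycle is a diagonal change
of basis. Since the axioms can be tested after pull--back, none of them has
to be verified separately for the twisted algebra. The proof holds for
every group and every field.
\end{abstract}

\maketitle

\section*{Introduction}

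The sectors of a global orbifold with group $G$ form a $G$--Frobenius
algebra in the sense of Kaufmann [K1]. When the character in the definition
is trivial, these are Turaev's crossed algebras [T1]. Discrete torsion,
which goes back to Vafa [V], is the freedom to modify such a theory by
phases. Its algebraic form is the main result of [K3]: the rescalings of the
product and of the $G$--action which are permitted for all $G$--Frobenius
algebras correspond to the cocycles $\a\in Z^2(G,k^*)$. They are realized by
tensoring with the twisted group rings $k^\a[G]$, and their isomorphism
classes form the group $H^2(G,k^*)$.

The substance of this theorem is that the twist $A^\a$ of an algebra $A$
again satisfies all the axioms, the trace axiom included. The proofs known
to us treat the axioms one at a time. In [K3] each axiom is translated into
an equation for the scalars, and the equation for the trace axiom is
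supplied by a computation in [K2]. Alternatively, one verifies the axioms
for $k^\a[G]$, as in [T1, T2, K2], and verifies them once more for tensor
products; this is the route of [JKK]. Cocycle twisting of Yetter--Drinfeld
modules [MO, BB] accounts for several axioms at once, but in the
corresponding categorical description of $G$--Frobenius algebras the trace
axiom remains an additional condition [KP].

We replace these verifications by two observations. The axioms hold for an
algebra if and only if they hold for its pull--back along a surjection of
groups. And a twist by a coboundary merely multiplies each sector by a
scalar. On the central extension $\pi:E\to G$ defined by $\a$, the cocycle
is a coboundary, so
$$
\pi^*(A^\a)\simeq\pi^*A ,
$$
and $A^\a$ inherits the axioms from $A$. The cocycle equation is needed here
only to know that $E$ is a group. That $k^\a[G]$ is a $G$--Frobenius algebra
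becomes a special case of the theorem instead of an input to it.

The ingredients are old. Removing a cocycle by passing to a central
extension is Schur's idea [S], pull--backs of crossed algebras appear in
[T1], and rescaling by coboundaries appears in [K2, K3]. Central extensions
also describe $B$--fields in [MS] and twists of graded algebras in [BB].
Closest to our argument is [K3, \S4], where twisted algebras, once their
existence has been established, are lifted to central extensions. Our
contribution is to reverse this order and to obtain existence from the lift.
The converse statements are proved in the usual way, by testing on the group
ring.

Section 1 contains the definitions and the lemma on pull--backs. Section 2,
which is not used later, records the module structure over the Drinfeld
double. Section 3 proves the main theorem, and Section 4 reads off the lift
to central extensions. The proofs do not rely on any of the works cited.

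\section{$G$--Frobenius algebras}

Let $k$ be a field and $G$ a group with unit $e$. We allow $G$ to be
infinite, since the extensions used below may be infinite. We write
$[g,h]=ghg^{-1}h^{-1}$, and a subscript on a vector indicates its sector.

\subsection{Definition}\label{def}
A {\em $G$--datum} $A$ consists of finite dimensional vector spaces $A_g$
for $g\in G$ (the sectors), an element $1\in A_e$, a character
$\chi\in\Hom(G,k^*)$, and bilinear, respectively linear, maps
$$
\circ:A_g\times A_h\to A_{gh},\qquad
\eta:A_g\times A_{g^{-1}}\to k,\qquad
\varphi_g:A_h\to A_{ghg^{-1}} .
$$
We usually omit $\circ$, and we write $L_c$ for left multiplication by $c$.
The datum is a {\em $G$--Frobenius algebra} if the following hold for all
$g,h,l\in G$ and all vectors in the sectors indicated.
\begin{itemize}
\item[o)] $\eta$ is non--degenerate on $A_g\times A_{g^{-1}}$, and on $A_l$
one has $\varphi_e=\id$ and $\varphi_g\varphi_h=\varphi_{gh}$.
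\item[a)] $(a_gb_h)c_l=a_g(b_hc_l)$.
\item[b)] $a_gb_h=\varphi_g(b_h)a_g$.
\item[c)] $1a_g=a_g1=a_g$ and $\varphi_g(1)=1$.
\item[d)] $\eta(a_g,b_hc)=\eta(a_gb_h,c)$ for $c\in A_{(gh)^{-1}}$.
\item[i)] $\varphi_g(a_g)=\chi_g^{-1}a_g$.
\item[ii)] $\varphi_l(a_gb_h)=\varphi_l(a_g)\varphi_l(b_h)$.
\item[iii)] $\eta(\varphi_g(a_h),\varphi_g(b_{h^{-1}}))
=\chi_g^{-2}\eta(a_h,b_{h^{-1}})$.
\item[iv)] $\chi_h\Tr(L_c\varphi_h|_{A_g})
=\chi_{g^{-1}}\Tr(\varphi_{g^{-1}}L_c|_{A_h})$ for $c\in A_{[g,h]}$.
\end{itemize}
For finite $G$ this is the definition in [K3], with $A=\bigoplus_gA_g$ and
$\eta$ extended by zero.

An {\em isomorphism} between $G$--data with the same character is a family
of linear isomorphisms $A_g\to B_g$ preserving $1,\circ,\eta$ and $\varphi$.
A datum isomorphic to a $G$--Frobenius algebra is itself one.

\subsection{Pull--backs}
Let $\pi:E\to G$ be a homomorphism and $A$ a $G$--datum. The $E$--datum
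$\pi^*A$ has one sector
$$
(\pi^*A)_x:=A_{\pi x}
$$
for each $x\in E$. Its unit is $1$ and its character is $\chi\circ\pi$. Its
maps $\circ,\eta,\varphi$ with indices $x,y$ are those of $A$ with indices
$\pi x,\pi y$.

\subsubsection{Lemma}\label{descent}
{\em If $\pi$ is surjective, then $A$ is a $G$--Frobenius algebra if and
only if $\pi^*A$ is an $E$--Frobenius algebra.}

\medskip\noindent{\bf Proof.}
In \ref{def} the variables $g,h,l$ are subject to no relation, and every
index is a word in them. A homomorphism commutes with forming words. Hence
each axiom for $\pi^*A$ at $(x,y,z)$ is the very same statement, about the
same spaces and maps, as that axiom for $A$ at $(\pi x,\pi y,\pi z)$. Every
triple in $G$ is of this form. \qed

\subsubsection{The group ring}\label{ring}
The field $k$, with $\eta(a,b)=ab$, is a Frobenius algebra for the trivial
group. Its pull--back along $G\to\{e\}$ is the group ring $k[G]$, with
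$\varphi_g(h)=ghg^{-1}$, $\eta(g,g^{-1})=1$ and $\chi=1$. So $k[G]$ is a
$G$--Frobenius algebra.

\section{The module structure over the Drinfeld double}

For completeness we include [K3, Theorem 2.1], which is a translation of the
definition. Let $G$ be finite. As an algebra, the double $D(k[G])$ is
generated by $k[G]$ and orthogonal idempotents $p_h$, $h\in G$, with sum
$1$, subject to $gp_h=p_{ghg^{-1}}g$.

\subsection{Theorem}
{\em A $G$--Frobenius algebra is a left $k[G]$--module algebra and a right
$k[G]$--comodule algebra. It satisfies the Yetter--Drinfeld condition and is
a $D(k[G])$--module.}

\medskip\noindent{\bf Proof.}
By o), c) and ii), $\varphi$ is an action by unital algebra automorphisms.
The coaction $a_h\mapsto a_h\otimes h$ is an algebra map because
$A_gA_h\subset A_{gh}$ and $1\in A_e$. Since $\varphi_g(a_h)$ has degree
$ghg^{-1}$, the Yetter--Drinfeld condition is the identity
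$\varphi_g(a_h)\otimes gh=\varphi_g(a_h)\otimes(ghg^{-1})g$. For the same
reason the projections $p_h$ onto the $A_h$ satisfy
$\varphi_gp_h=p_{ghg^{-1}}\varphi_g$. \qed

\section{Discrete torsion}

\subsection{Twists}
Let $\mu,\l:G\times G\to k^*$ be functions and $A$ a $G$--datum. The datum
$s(\mu,\l)A$ has the sectors, unit and character of $A$, and the maps
\begin{align*}
a_g\circ^\mu b_h&=\mu(g,h)\,a_gb_h,\\
\eta^\mu(a_g,b_{g^{-1}})&=\mu(g,g^{-1})\,\eta(a_g,b_{g^{-1}}),\\
\varphi^\l_g(b_h)&=\l(g,h)\,\varphi_g(b_h).
\end{align*}
Following [K3], the twist $s(\mu,\l)$ is called {\em universal} if it takes
every $G$--Frobenius algebra to a $G$--Frobenius algebra. Two universal
twists are {\em isomorphic} if their values on each $G$--Frobenius algebra
are isomorphic.

For any function $\a:G\times G\to k^*$ put
$$
\eps_\a(g,h):=\frac{\a(g,h)}{\a(ghg^{-1},g)},\qquad A^\a:=s(\a,\eps_\a)A .
$$
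With $\pi^*\a:=\a\circ(\pi\times\pi)$, the definitions give
\begin{equation}\label{formal}
A^1=A,\qquad (A^\a)^{\a'}=A^{\a\a'},\qquad
\pi^*(A^\a)=(\pi^*A)^{\pi^*\a}.
\end{equation}

As in [K3], cocycles are normalized. Thus $Z^2(G,k^*)$ consists of the
functions $\a$ with
\begin{equation}\label{cocycle}
\a(g,h)\a(gh,l)=\a(h,l)\a(g,hl),\qquad \a(g,e)=\a(e,g)=1 .
\end{equation}
The group $H^2(G,k^*)$ is its quotient by the coboundaries
$$
d\b(g,h):=\frac{\b(gh)}{\b(g)\b(h)},\qquad \b:G\to k^*,\quad\b(e)=1 .
$$

\subsubsection{Lemma}\label{rescale}
{\em For any group $G$, any $G$--datum $A$ and any $\b$ as above,
$f(a_g):=\b(g)a_g$ is an isomorphism $A\to A^{d\b}$.}

\medskip\noindent{\bf Proof.}
We have $f(1)=1$ and $\eps_{d\b}(g,h)=\b(ghg^{-1})/\b(h)$. Therefore
\begin{align*}
f(a_g)\circ^{d\b}f(b_h)&=\b(gh)\,a_gb_h=f(a_gb_h),\\
\eta^{d\b}(f(a_g),f(b_{g^{-1}}))&=\b(e)\,\eta(a_g,b_{g^{-1}})
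=\eta(a_g,b_{g^{-1}}),\\
\varphi_g^{\eps_{d\b}}(f(b_h))&=\b(ghg^{-1})\,\varphi_g(b_h)
=f(\varphi_g(b_h)).
\end{align*}
Thus $f$ preserves all the structure. \qed

\subsection{The classification of universal twists}
The {\em twisted group ring} is the $G$--datum $k^\a[G]:=k[G]^\a$; we denote
its basis vectors by $\hat g$. The {\em tensor product} $A\hat\otimes B$ of
two $G$--data has the sectors $A_g\otimes B_g$, with all structures taken
factor by factor.

\subsubsection{Theorem}\label{main}
{\em
\begin{itemize}
\item[1)] The twist $s(\mu,\l)$ is universal if and only if
$\mu\in Z^2(G,k^*)$ and $\l=\eps_\mu$. So the universal twists are exactly
the operations $A\mapsto A^\a$ with $\a\in Z^2(G,k^*)$.
\item[2)] The twists by two cocycles are isomorphic if and only if the
cocycles have the same class in $H^2(G,k^*)$.
\item[3)] $A^\a\simeq A\hat\otimes k^\a[G]$.
\end{itemize}
Consequently $Z^2(G,k^*)$ acts on $G$--Frobenius algebras, fixing their
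underlying graded spaces, and this induces a faithful action of $H^2(G,k^*)$
on their isomorphism classes.}

\medskip\noindent{\bf Proof.}
1) Let $\a$ be a cocycle and $A$ a $G$--Frobenius algebra. Give
$E:=k^*\times G$ the product
\begin{equation}\label{ext}
(t,g)(u,h):=(tu\,\a(g,h),\,gh).
\end{equation}
By (\ref{cocycle}) it is associative with unit $(1,e)$. Every element has a
right inverse, so $E$ is a group. Let $\b:E\to k^*$ and $\pi:E\to G$ be the
two coordinates. Then $\pi$ is a surjective homomorphism, and (\ref{ext})
says that $\pi^*\a=d\b$. By (\ref{formal}) and Lemma \ref{rescale}, applied
to the group $E$,
$$
\pi^*(A^\a)=(\pi^*A)^{d\b}\simeq\pi^*A .
$$
By Lemma \ref{descent}, $\pi^*A$ is an $E$--Frobenius algebra. Hence so is
$\pi^*(A^\a)$, and by the same lemma $A^\a$ is a $G$--Frobenius algebra.

Conversely, if $s(\mu,\l)$ is universal, then $s(\mu,\l)k[G]$ is a
$G$--Frobenius algebra by \ref{ring}. On basis vectors, a) and c) give
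(\ref{cocycle}) for $\mu$, and b) gives
$\mu(g,h)=\l(g,h)\mu(ghg^{-1},g)$.

2) If $\a'=\a\,d\b$, then $A^{\a'}=(A^\a)^{d\b}\simeq A^\a$ by Lemma
\ref{rescale}. Conversely, an isomorphism $k^\a[G]\to k^{\a'}[G]$ has the
form $\hat g\mapsto\b(g)\hat g$ with $\b(e)=1$. It is multiplicative, so
$\a(g,h)\b(gh)=\b(g)\b(h)\a'(g,h)$, that is, $\a'=\a\,d\b$.

3) Under $a_g\otimes\hat g\mapsto a_g$, the second factor contributes the
scalars $\a(g,h)$, $\a(g,g^{-1})$ and $\eps_\a(g,h)$ to $\circ$, $\eta$ and
$\varphi$. This is the definition of $A^\a$.

The last assertion follows from 1), 2) and (\ref{formal}). \qed

\subsubsection{Remark: the partition sum}
For commuting $g,h$ let $Z_{g,h}(A):=\chi_g\Tr(\varphi_g|_{A_h})$. By
definition $Z_{g,h}(A^\a)=\eps_\a(g,h)Z_{g,h}(A)$. If $x,y\in E$ lift $g,h$,
then (\ref{ext}) shows that $[x,y]$ is the central element
$(\eps_\a(g,h),e)$. Central commutators are alternating and multiplicative
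in each variable. So on commuting elements $\eps_\a$ is an alternating
bicharacter, as required of the phases of discrete torsion.

\subsubsection{Remark: super algebras}
Theorem \ref{main} also holds for super $G$--Frobenius algebras, where b)
carries the Koszul sign and iv) uses the supertrace. The proof is unchanged,
because pull--back and rescaling preserve parities and $k[G]$ is an even
example. Changing the parities by an element of
$\Hom(G,\mathbb Z/2\mathbb Z)$ is a different operation, also studied in
[K3], which we do not treat.

\section{Lifts to central extensions}

The isomorphism used above also gives the lift of [K3, \S4]. Let $H$ be an
Abelian group and $\g\in Z^2(G,H)$. Let $\pi:E=H\times G\to G$ be the
extension defined by (\ref{ext}) with $\g$ in place of $\a$. For a
$G$--Frobenius algebra $A$, the $E$--Frobenius algebra $\pi^*A$ plays the
role of the crossed product of $A$ and $k[H]$ in [K3].

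Fix $\psi\in\Hom(H,k^*)$ and put $\a:=\psi\circ\g$. Let $i$ identify
$A^\a_g$ with $(\pi^*A)_{(1,g)}$, and define
$$
\res:(\pi^*A)_{(t,g)}\to A^\a_g,\qquad a\mapsto\psi(t)a .
$$

\subsection{Theorem}
{\em The twist $A^\a$ is a quotient of $\pi^*A$. Precisely,
$\res\circ i=\id$, the map $\res$ preserves the unit, the product and the
pairing of each sector $x$ with $x^{-1}$, and
$\res\circ\varphi_x=\varphi^{\eps_\a}_{\pi x}\circ\res$ for all $x\in E$.

If every class in $H^2(G,k^*)$ is of the form $[\psi\circ\g]$, as happens
when $E$ is a representation group of $G$, then every universal twist of $A$
is isomorphic to such a quotient of the single algebra $\pi^*A$.}

\medskip\noindent{\bf Proof.}
Put $\b(t,g):=\psi(t)$, so that $\pi^*\a=d\b$. The map $\res$ is the
isomorphism $\pi^*A\to\pi^*(A^\a)$ of Lemma \ref{rescale}, followed by the
identifications $\pi^*(A^\a)_x=A^\a_{\pi x}$. Both preserve the structures
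listed, and $\b(1,g)=1$ gives $\res\circ i=\id$. The last statement follows
from parts 1) and 2) of Theorem \ref{main}. \qed

\end{document}
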